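\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tcut}{t_{\mathrm{cut}}}
\newcommand{\taucut}{\tau_{\mathrm{cut}}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\theoremstyle{plain}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\title{Cut locus of an axisymmetric left invariant Riemannian metric on $\SO_3$:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Podobryaev and Sachkov on the cut time
and the cut locus of a left invariant Riemannian metric on $\SO_3$ with two
equal eigenvalues. Depending on the ratio of the eigenvalues, we deduce
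optimality of geodesics either from a comparison with the round sphere or from
monotonicity of sine and cosine on $[0,\frac{\pi}{2}]$. Conjugate points and
global inversion theorems are not used.
\end{abstract}

\section{\label{section-introduction}Introduction}

Let $\SO_3$ carry a left invariant Riemannian metric with eigenvalues
$I_1 = I_2$ and $I_3$ (the Lagrange case). Its geodesics are the classical
motions of a free symmetric top. Their conjugate points were found by L.~Bates
and F.~Fass\`{o}~\cite{bates-fasso}. On the double cover $\SU_2$ such a metric
defines a Berger sphere, whose cut locus for $I_1 > I_3$ was found by
T.~Sakai~\cite{sakai}; see also C.~Rakotoniaina~\cite{rakotoniaina}.

The cut time and the cut locus on $\SO_3$ were determined by A.~V.~Podobryaev
and Yu.~L.~Sachkov~\cite{podobryaev-sachkov}. For $I_3 \leqslant 2 I_1$ the cut
locus consists of the axial symmetries, i.e., of the rotations by the angle
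$\pi$. For $I_3 > 2 I_1$ it contains, in addition, a segment of rotations around
the axis of symmetry of the metric. Their proof classifies the fixed points of a
symmetry group of the exponential map, orders three Maxwell times by continuity
arguments, compares the least of them with the conjugate time, and applies the
Hadamard global diffeomorphism theorem. A.~V.~Podobryaev~\cite{podobryaev-lens}
recently extended the result to lens spaces by the same scheme.

Here we prove the main theorem of~\cite{podobryaev-sachkov} (Theorems~2 and~3 of
the arXiv version) for all $I_1, I_3 > 0$ by means of three observations.
\begin{enumerate}
\item A geodesic that ends at an involution can be reversed and translated,
which gives a second geodesic with the same ends. So minimizers lift to a
hemisphere of $S^3$.
\item If $I_1 \leqslant I_3$, then in a uniformly rotating frame a given geodesic
becomes a great circle arc, and a shorter competitor would become a curve shorter
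than this arc on the round sphere.
\item If $I_1 > I_3$, then all angles in the formulas for a geodesic are acute
until it leaves the hemisphere. By monotonicity, its endpoint determines its
length.
\end{enumerate}
Apart from textbook Riemannian geometry, the proof is self-contained.

Several ingredients have earlier sources. The two Maxwell times below are those
of~\cite{podobryaev-sachkov}, and the first observation is a coordinate-free form
of one of the time-reversing symmetries used there. Passing to a rotating frame
is a standard device in mechanics and quantum control. The quadratic identity
that we combine with it is the one behind J.~Cheeger's deformation of
metrics~\cite{cheeger}, taken with the opposite sign of the parameter. The third
step is closest to the works of U.~Boscain and F.~Rossi~\cite{boscain-rossi} and
of V.~N.~Berestovskii and I.~A.~Zubareva~\cite{berestovskii-zubareva}, who treat
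the sub-Riemannian problem ($I_3 = \infty$) by proving uniqueness for the
endpoint equations.

Section~\ref{section-problem} fixes the notation, and
Section~\ref{section-geodesics} recalls the geodesics. The upper bound for the
cut time is obtained in Section~\ref{section-maxwell}. The two statements that
give the lower bound are proved in Section~\ref{section-optimality}.
Section~\ref{section-cut-locus} contains the main theorems, and
Section~\ref{section-su2} contains a corollary for $\SU_2$.

\section{\label{section-problem}Riemannian problem on $\SO_3$ and its double cover}

Identify $\R^3$ with the imaginary quaternions, so that $e_1, e_2, e_3$ are
$i, j, k$. The Euclidean product and norm are written as $a \cdot b$ and $|a|$.
The group $S^3$ of unit quaternions $q = q_0 + q_1 i + q_2 j + q_3 k$ covers
$\SO_3$ by the map $\Pi(q) v = q v q^{-1}$. For a unit vector $v$, the rotation
around $v$ by the angle $\varphi$ is $R_{v, \varphi} = \Pi(\pm e^{\varphi v / 2})$.
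In particular, the equator $\{q_0 = 0\}$ covers the projective plane of axial
symmetries
$$
P = \{ R_{v, \pi} \ | \ v \in \R^3, \ |v| = 1 \}.
$$

Write the velocity of a curve in $S^3$ as $\dot{q} = \frac{1}{2} q u$ with
$u \in \R^3$. By definition of the metric, both $q$ and $\Pi(q)$ have the squared
speed
\begin{equation}
\label{eq-metric}
I_1 u_1^2 + I_1 u_2^2 + I_3 u_3^2 =
I_1 \left( u_1^2 + u_2^2 + \frac{u_3^2}{1 + \eta} \right),
\qquad \eta = \frac{I_1}{I_3} - 1 > -1.
\end{equation}
Lengths refer to this metric unless they are called Euclidean.

\begin{Def}
\emph{The cut time} $\tcut$ of a unit speed geodesic from the identity is the
largest $t$ such that the geodesic is optimal (length minimizing) on $[0, t]$.
The point reached at this time is its \emph{cut point}. These points form
\emph{the cut locus}.
\end{Def}

We use three general facts on compact connected Riemannian manifolds
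\cite[Chapters~7 and~13]{do-carmo}.
\begin{itemize}
\item[(A)] Any two points are joined by an optimal geodesic.
\item[(B)] If two different unit speed geodesics with a common origin meet at the
same time $t_1 > 0$ (\emph{a Maxwell time}), then $\tcut \leqslant t_1$ for both.
\item[(C)] The cut time is a continuous function of the initial unit velocity.
\end{itemize}

\section{\label{section-geodesics}Geodesics in the Lagrange case}

For completeness we derive the classical formula. Let $q(t)$ be a unit speed
geodesic with $q(0) = 1$, and let $p(t) = I_1 u_1 i + I_1 u_2 j + I_3 u_3 k$ be
its momentum. Put $p = p(0)$. All left translations and the right translations by
$e^{sk}$ are isometries. By Noether's theorem, $q(t) p(t) q(t)^{-1}$ and $p_3(t)$
are therefore constant. Since $I_1 u = p(t) + \eta p_3 k$, we get
$$
2 I_1 \dot{q} = q \, p(t) + \eta p_3 \, q k = p \, q + \eta p_3 \, q k.
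$$
The solution of this linear equation is
\begin{equation}
\label{eq-geodesic}
\gamma_p(\tau) = e^{\tau \bar{p}} \, e^{\eta c \tau k}, \qquad \text{where} \quad
\bar{p} = \frac{p}{|p|}, \quad c = \bar{p}_3 \in [-1, 1], \quad
\tau = \frac{|p| \, t}{2 I_1}.
\end{equation}
The unit speed condition $p \cdot u(0) = 1$ means that
$|p|^2 (1 + \eta c^2) = I_1$; the direction $\bar{p}$ is arbitrary. Hence the arc
$\gamma_p|_{[0, \tau]}$ has the length
\begin{equation}
\label{eq-length}
t = \frac{2 I_1 \tau}{|p|} = 2 \tau \sqrt{I_1 (1 + \eta c^2)}.
\end{equation}
We write $\taucut$ for the value of $\tau$ that corresponds to $\tcut$.

Expanding the product in~(\ref{eq-geodesic}), we find for the coordinates of
$\gamma_p(\tau)$
\begin{align}
q_0 + q_3 k &= (\cos \tau + k c \sin \tau) \, e^{\eta c \tau k},
\label{eq-z} \\
q_0 &= \cos \tau \cos (\eta |c| \tau) - |c| \sin \tau \sin (\eta |c| \tau),
\label{eq-q0} \\
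q_1^2 + q_2^2 &= (1 - c^2) \sin^2 \tau.
\label{eq-w}
\end{align}

\section{\label{section-maxwell}Maxwell times}

\begin{Def}
Let $\tau_0(c)$ be the first positive zero of the function~(\ref{eq-q0}), that
is, the first value of $\tau > 0$ for which $\Pi(\gamma_p(\tau)) \in P$.
\end{Def}

\begin{Proposition}
\label{prop-tau0}
The number $\tau_0(c)$ exists, and $\pi - \tau_0(c)$ has the same sign (positive,
zero or negative) as $\frac{1}{2} + \eta |c|$.
\end{Proposition}

\begin{proof}
We have $\tau_0(0) = \frac{\pi}{2}$, and~(\ref{eq-q0}) is even in $c$, so let
$c > 0$. Regard~(\ref{eq-z}) as a nonzero complex number with the imaginary unit
$k$. Its continuous argument $\theta(\tau)$, $\theta(0) = 0$, satisfies
$$
\theta'(\tau) = \frac{c}{\cos^2 \tau + c^2 \sin^2 \tau} + \eta c
\geqslant (1 + \eta) c > 0.
$$
Thus $\tau_0(c)$ is the unique solution of $\theta(\tau) = \frac{\pi}{2}$. For
$\tau \in [0, \pi]$ the first factor in~(\ref{eq-z}) runs over the upper half of
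an ellipse, so $\theta(\pi) = \pi + \pi \eta c$. Therefore
$\theta(\pi) - \theta(\tau_0(c)) = \pi (\frac{1}{2} + \eta c)$.
\end{proof}

\begin{Proposition}
\label{prop-upper}
For every geodesic $\Pi \circ \gamma_p$ we have
$\taucut \leqslant \min (\pi, \tau_0(c))$. Every point of $P$ is a cut point.
\end{Proposition}

\begin{proof}
Let $Q(t)$ be a unit speed geodesic with $Q(0) = \id$ and $Q(t_1) = R \in P$,
$t_1 > 0$. By left invariance, $\widetilde{Q}(t) = R \, Q(t_1 - t)$ is a unit
speed geodesic too. It starts at $R^2 = \id$ and arrives at $R$ at the time
$t_1$. The two geodesics differ at $t = t_1 / 2$, because $R \neq \id$. By~(B),
$\tcut \leqslant t_1$. This proves that $\taucut \leqslant \tau_0(c)$. For a given
$R \in P$ we can choose $Q|_{[0, t_1]}$ optimal by~(A), and then $R$ is its cut
point.

Next, both the point $\gamma_p(\pi) = -e^{\pi \eta c k}$ and the length of
$\gamma_p|_{[0, \pi]}$ depend on $c$ only. For $|c| < 1$ there is a circle of
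momenta $p$ with the given $c$, so $\taucut \leqslant \pi$ by~(B). This inequality
extends to $|c| = 1$ by~(C).
\end{proof}

\section{\label{section-optimality}Optimality of geodesics}

In this section we compare curves with common ends in $S^3$.

\subsection{The case $\eta \leqslant 0$}

\begin{Proposition}
\label{prop-negative}
If $\eta \leqslant 0$ and $0 < T \leqslant \pi$, then the arc
$\gamma_p|_{[0, T]}$ is optimal in $S^3$.
\end{Proposition}

\begin{proof}
Let $x : [0, T] \rightarrow S^3$ be an optimal geodesic from $1$ to
$\gamma_p(T)$, of length $\ell$ and of constant speed $\ell / T$. Write
$\dot{x} = x \omega$. By~(\ref{eq-metric}),
$$
\omega_1^2 + \omega_2^2 + \frac{\omega_3^2}{1 + \eta} = \frac{\ell^2}{4 I_1 T^2}.
$$
With the constant $c$ of the given arc $\gamma_p$, define
$$
y(\tau) = x(\tau) \, e^{-\eta c \tau k}, \qquad \text{so that} \qquad
\dot{y} = x \, (\omega - \eta c k) \, e^{-\eta c \tau k}.
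$$
In the identity
$$
(\omega_3 - \eta c)^2 = \frac{\omega_3^2}{1 + \eta} - \eta c^2 +
\frac{\eta}{1 + \eta} \bigl( \omega_3 - (1 + \eta) c \bigr)^2
$$
the last term is nonpositive. Hence, for all $\tau$,
$$
|\dot{y}|^2 = \omega_1^2 + \omega_2^2 + (\omega_3 - \eta c)^2
\leqslant \frac{\ell^2}{4 I_1 T^2} - \eta c^2.
$$
On the other hand, $y$ joins $1$ to $e^{T \bar{p}}$ on the unit sphere. Since
$T \leqslant \pi$, the angle between these points is $T$. So the Euclidean length
of $y$ is at least $T$, and $|\dot{y}| \geqslant 1$ at some moment. We obtain
$\ell \geqslant 2 T \sqrt{I_1 (1 + \eta c^2)}$, which is the
length~(\ref{eq-length}) of $\gamma_p|_{[0, T]}$.
\end{proof}

\subsection{The case $\eta > 0$}

\begin{Proposition}
\label{prop-positive}
Let $\eta > 0$ and $\gamma_p(T) = \gamma_{p'}(T')$, where
$0 \leqslant T < \tau_0(c)$, $0 \leqslant T' < \tau_0(c')$ and $c' = \bar{p}'_3$.
Then the arcs $\gamma_p|_{[0, T]}$ and $\gamma_{p'}|_{[0, T']}$ have equal
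lengths.
\end{Proposition}

\begin{proof}
When the larger of the angles $\tau$ and $\eta |c| \tau$ reaches $\frac{\pi}{2}$,
the product of cosines in~(\ref{eq-q0}) vanishes and both sines are nonnegative,
so $q_0 \leqslant 0$. As $T < \tau_0(c)$, it follows that $T$ and $\eta |c| T$ lie
in $[0, \frac{\pi}{2})$. The same holds for $T'$ and $\eta |c'| T'$.

Suppose that $T' < T$. By~(\ref{eq-w}),
$$
(1 - c^2) \sin^2 T = (1 - c'^2) \sin^2 T' \leqslant (1 - c'^2) \sin^2 T,
$$
whence $|c'| \leqslant |c|$. Consequently
\begin{align*}
\cos T' \cos (\eta |c'| T') &> \cos T \cos (\eta |c| T), \\
|c'| \sin T' \sin (\eta |c'| T') &\leqslant |c| \sin T \sin (\eta |c| T).
\end{align*}
By~(\ref{eq-q0}), the two endpoints have different coordinates $q_0$, which is
impossible. The case $T < T'$ is symmetric, so $T = T'$. If $T = 0$, both lengths
vanish. Otherwise~(\ref{eq-w}) gives $c^2 = c'^2$, and the
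lengths~(\ref{eq-length}) agree.
\end{proof}

\section{\label{section-cut-locus}Cut time and cut locus}

\begin{Theorem}[A.~V.~Podobryaev, Yu.~L.~Sachkov~\cite{podobryaev-sachkov}]
\label{theorem-cut-time}
The unit speed geodesic on $\SO_3$ with the initial momentum $p$ has the cut time
$$
\tcut(p) = \frac{2 I_1}{|p|} \min \bigl( \pi, \tau_0(\bar{p}_3) \bigr).
$$
$(1)$ For $\eta \geqslant -\frac{1}{2}$ the minimum equals $\tau_0(\bar{p}_3)$.\\
$(2)$ For $\eta < -\frac{1}{2}$ it equals $\tau_0(\bar{p}_3)$ when
$|\bar{p}_3| < \frac{1}{2 |\eta|}$, and it equals $\pi$ when
$\frac{1}{2 |\eta|} \leqslant |\bar{p}_3| \leqslant 1$.
\end{Theorem}

\begin{Theorem}[A.~V.~Podobryaev, Yu.~L.~Sachkov~\cite{podobryaev-sachkov}]
\label{theorem-cut-locus}
The cut locus of the identity in $\SO_3$ is\\
$(1)$ the projective plane $P$, for $\eta \geqslant -\frac{1}{2}$;\\
$(2)$ the union of $P$ and the segment
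$$
\overline{L_{\eta}} =
\{ R_{e_3, \pm \varphi} \ | \ 2 \pi (1 + \eta) \leqslant \varphi \leqslant \pi \},
$$
for $\eta < -\frac{1}{2}$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{theorem-cut-time}]
In view of Proposition~\ref{prop-upper}, we must show that $\Pi \circ \gamma_p$
is optimal on $[0, T]$ whenever $0 < T < \min (\pi, \tau_0(c))$. By~(A), some
optimal arc $\Pi \circ \gamma_{p'}|_{[0, T']}$ has the same endpoint, so
$\gamma_{p'}(T') = \pm \gamma_p(T)$. Proposition~\ref{prop-upper} gives
$T' \leqslant \tau_0(c')$. Thus $q_0 \geqslant 0$ at $\gamma_{p'}(T')$, while
$q_0 > 0$ at $\gamma_p(T)$. Hence
$$
\gamma_{p'}(T') = \gamma_p(T) \qquad \text{and} \qquad T' < \tau_0(c').
$$
By Proposition~\ref{prop-negative} for $\eta \leqslant 0$, and by
Proposition~\ref{prop-positive} for $\eta > 0$, the arc $\gamma_p|_{[0, T]}$ is
no longer than $\gamma_{p'}|_{[0, T']}$. So its projection is optimal. This proves
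the formula for $\tcut$. Statements~(1) and~(2) follow from
Proposition~\ref{prop-tau0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-cut-locus}]
The cut locus contains $P$ by Proposition~\ref{prop-upper}, and all cut points
with $\taucut = \tau_0(c)$ belong to $P$. By Theorem~\ref{theorem-cut-time}, it
remains to consider $\eta < -\frac{1}{2}$ and
$\frac{1}{2 |\eta|} \leqslant |c| \leqslant 1$. Then the cut point is
$$
\Pi(\gamma_p(\pi)) = R_{e_3, 2 \pi \eta c} = R_{e_3, \pm 2 \pi (1 + \eta |c|)},
$$
where the sign is that of $c$. For these $c$ the angle $2 \pi (1 + \eta |c|)$
fills exactly the segment $[2 \pi (1 + \eta), \pi]$.
\end{proof}

\section{\label{section-su2}Connection with the Riemannian problem on $\SU_2$}

The same argument yields the following statement, which is proved
in~\cite{podobryaev-sachkov} and attributed there, as a conjecture, to
M.~Berger.

\begin{Corollary}
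For $-1 < \eta \leqslant 0$ the cut locus of the identity in $\SU_2 = S^3$ is the
segment $\{ -e^{\pi \eta c k} \ | \ c \in [-1, 1] \}$, which reduces to a point
for $\eta = 0$.
\end{Corollary}

\begin{proof}
The second paragraph of the proof of Proposition~\ref{prop-upper} applies to
$S^3$ and gives $\taucut \leqslant \pi$. Proposition~\ref{prop-negative} gives
$\taucut \geqslant \pi$. So the cut points are the points $\gamma_p(\pi)$.
\end{proof}

\section*{Conclusion}

The reversal of geodesics in Proposition~\ref{prop-upper} needs only left
invariance. Thus for arbitrary $I_1, I_2, I_3$ the cut locus on $\SO_3$ contains
$P$, and minimizers from the identity lift to the hemisphere $q_0 \geqslant 0$.
The other steps rely on the equality $I_1 = I_2$, and they do not determine the
remaining part of the cut locus when the three eigenvalues are distinct.

\end{document}
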